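\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kn}{\mathcal{K}^n}
\newcommand{\Kon}{\mathcal{K}_o^n}
\newcommand{\Kcn}{\mathcal{K}_c^n}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vnull}{\mathbf{0}}
\newcommand{\veps}{\boldsymbol\varepsilon}
\newcommand{\dd}{\,\mathrm{d}^n}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sur}{F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
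\numberwithin{equation}{section}

\begin{document}

\title[Successive minima of centered convex bodies]{On the successive minima of centered convex bodies: a proof by inclusion-exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Minkowski's 2nd theorem, successive minima, centroid, volume, surface area, inclusion-exclusion}
\subjclass[2020]{52A40, 52A20, 52C07}

\begin{abstract}
Henk, Henze and Hern\'andez Cifre found the sharp lower bound for the volume
of a convex body with centroid at the origin in terms of its successive
minima. We derive this bound, together with its equality case, from the
inclusion-exclusion formula. Neither symmetrization nor the Brunn-Minkowski
inequality is needed. We also give a short proof of their bound for the
surface area of an $o$-symmetric body.
\end{abstract}

\maketitle

\section{Introduction}

We write $\Kn$ for the family of convex bodies in $\R^n$, that is, of compact
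convex sets having interior points. The subfamily $\Kon$ consists of the
bodies with $K=-K$, and $\Kcn$ of the \emph{centered} bodies, those with
$\int_K\vx\dd\vx=\vnull$. Volume and surface area are denoted by $\vol$ and
$\sur$, and Lebesgue measure on $\R^n\times\R^n$ by $\vol_{2n}$. As usual,
$\conv$ and $\inte$ stand for convex hull and interior,
$\ip{\cdot}{\cdot}$ and $\|\cdot\|$ are the Euclidean inner product and norm,
and $\ve_1,\dots,\ve_n$ is the standard basis. Background on convex bodies
and lattices can be found in \cite{Gr,Sch}.

Given $K\in\Kcn$ and a lattice $\Lambda\subset\R^n$ of rank $n$, the $i$-th
successive minimum $\lambda_i=\lambda_i(K,\Lambda)$ is the least $\lambda>0$
for which $\lambda K$ contains $i$ linearly independent points of $\Lambda$.
Choosing them one after another, we obtain linearly independent points
\begin{equation}\label{eq:zi}
 \vz_i\in\lambda_iK\cap\Lambda,\qquad 1\le i\le n.
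\end{equation}
If $K\in\Kon$, then $K$ contains the cross-polytope with vertices
$\pm\vz_i/\lambda_i$, and this gives the lower bound in Minkowski's 2nd
theorem \cite{Min},
\[
 \frac{\vol(K)}{\det\Lambda}\ge\frac{2^n}{n!}\prod_{i=1}^n\frac1{\lambda_i(K,\Lambda)}.
\]
Without symmetry, the points $-\vz_i/\lambda_i$ need not belong to $K$. The
purpose of this note is a simple proof of the following counterpart for
centered bodies.

\begin{theorem}[Henk, Henze, Hern\'andez Cifre, {\cite[Thm.~1.2]{HHH}}]\label{thm:vol}
For every $K\in\Kcn$ and every lattice $\Lambda$ of rank $n$,
\[
 \frac{\vol(K)}{\det\Lambda}\ge\frac{n+1}{n!}\prod_{i=1}^n\frac1{\lambda_i(K,\Lambda)}.
\]
The bodies attaining equality are exactly the simplices
\begin{equation}\label{eq:extremal}
 \conv\bigl\{\mu_1\vz_1,\dots,\mu_n\vz_n,-(\mu_1\vz_1+\dots+\mu_n\vz_n)\bigr\},
\end{equation}
where $\vz_1,\dots,\vz_n$ is a basis of $\Lambda$ and $\mu_1,\dots,\mu_n>0$.
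\end{theorem}

In \cite{HHH} the theorem is reduced to a determinant inequality, stated below
as Lemma~\ref{lem:det}, and we keep this reduction. The difficulty lies in the
inequality itself. Its proof in \cite{HHH}, the only one we know of in the
literature, follows Gr\"unbaum's method \cite{Gru}: the body is replaced by
its Schwarz symmetral, the symmetral is compared with a cone of the same
volume, and the two centroids are compared by locating the point where the
profiles cross. The convexity of the symmetral, on which this rests, is a form
of the Brunn-Minkowski inequality. More recently, Han, Henk and Xue \cite{HHX}
strengthened the bound to packing minima, quoting the determinant inequality
from \cite{HHH}. Lian and Xue \cite[Sect.~3]{LX} deduced the same bound for
bodies with Santal\'o point at the origin from the general Mahler inequality.
For a survey of the area see \cite{AH}.

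Our proof, given in Section~\ref{s:vol}, works with $K\times K$ and leaves the
body unchanged. Consider the simplices $S$ which have a prescribed facet and
lie on a prescribed side of it. They are closed under intersection, and
$\vol_{2n}(S\times S)$ is the integral over $S$ of one fixed affine function.
By inclusion-exclusion this identity passes to unions, and the inequality
becomes the statement that a subset of $K\times K$ has volume at most
$\vol(K)^2$. The equality case is read off from the same inclusion.

Extending an identity from an intersection-closed family to unions is a
standard device in the theory of valuations (see \cite[Ch.~6]{Sch}). The idea
of taking two independent points of $K$ was suggested by the inequality of
van den Berg and Kesten \cite{BK} for increasing events, and by the fact that
a minimum of independent exponential random variables is exponential. Neither
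result is used below.

The second lower bound of \cite{HHH} concerns the surface area. Here
$\sigma_{n-1}$ is the elementary symmetric polynomial of degree $n-1$ in $n$
variables.

\begin{theorem}[{\cite[Thm.~1.3]{HHH}}]\label{thm:sur}
For $n\ge2$ and $K\in\Kon$, the minima $\lambda_i=\lambda_i(K,\Z^n)$ satisfy
\[
 \sur(K)\ge\frac{2^n}{(n-1)!}\sqrt{\sigma_{n-1}\bigl(\lambda_1^{-2},\dots,\lambda_n^{-2}\bigr)},
\]
with equality precisely when, up to a permutation of the coordinates,
$K=\conv\{\pm\ve_i/\lambda_i:1\le i\le n\}$.
\end{theorem}

This too has a short proof, which we include in Section~\ref{s:sur}. One
application of the Cauchy-Schwarz inequality takes the place of the iterated
Steiner symmetrization and Gram-Schmidt estimates of \cite{HHH}. We do not
revisit the other results of that paper, such as those on the lattice surface
area.

\section{The volume bound for $K\in\Kcn$}\label{s:vol}

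Throughout this section let
\[
 F=\conv\{\ve_1,\dots,\ve_n\},\qquad h(\vx)=1-x_1-\dots-x_n,
\]
so that $h$ vanishes on $F$. For $\vv\in\R^n$ we put
$S(\vv)=\conv(F\cup\{\vv\})$, and we call $S(\vv)$ a \emph{pyramid} if
$h(\vv)>0$. Everything follows from one identity.

\begin{lemma}\label{lem:union}
For any finite or countable family of pyramids $S_j$,
\[
 \vol_{2n}\Bigl(\bigcup_j\,(S_j\times S_j)\Bigr)
 =\frac{n+1}{n!}\int_{\bigcup_jS_j}h(\vx)\dd\vx.
\]
\end{lemma}

\begin{proof}
A single pyramid $S=S(\vv)$ has volume $h(\vv)/n!$. The mean of $h$ over $S$
is the mean of its values at the vertices, namely $h(\vv)/(n+1)$. Thus
\begin{equation}\label{eq:single}
 \vol_{2n}(S\times S)=\vol(S)\,\frac{h(\vv)}{n!}=\frac{n+1}{n!}\int_Sh(\vx)\dd\vx.
\end{equation}

Next, the intersection of two pyramids is a pyramid. Indeed, the barycentric
coordinates of a point $\vx$ with respect to $\vv,\ve_1,\dots,\ve_n$ are
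$h(\vx)/h(\vv)$ and $x_i-v_i\,h(\vx)/h(\vv)$, $1\le i\le n$. So with
$\vc=\vv/h(\vv)$ we have
\[
 S(\vv)=\bigl\{\vx\in\R^n:h(\vx)\ge0,\ x_i\ge c_i\,h(\vx)\text{ for }1\le i\le n\bigr\}.
\]
The vectors $\vc$ arising in this way are exactly those with
$1+\sum_ic_i>0$, the apex being $\vv=\vc/(1+\sum_ic_i)$. Intersecting two
pyramids amounts to taking the coordinatewise maximum of their vectors $\vc$,
and the maximum again satisfies this condition.

Hence, for pyramids $S_1,\dots,S_m$ and $\emptyset\ne J\subseteq\{1,\dots,m\}$,
the set $S_J=\bigcap_{j\in J}S_j$ is a pyramid, and
$\bigcap_{j\in J}(S_j\times S_j)=S_J\times S_J$. Inclusion-exclusion and
\eqref{eq:single} give
\begin{align*}
 \vol_{2n}\Bigl(\bigcup_{j=1}^m(S_j\times S_j)\Bigr)
 &=\sum_{J\ne\emptyset}(-1)^{\#J-1}\vol_{2n}(S_J\times S_J)\\
 &=\frac{n+1}{n!}\sum_{J\ne\emptyset}(-1)^{\#J-1}\int_{S_J}h(\vx)\dd\vx\\
 &=\frac{n+1}{n!}\int_{S_1\cup\dots\cup S_m}h(\vx)\dd\vx.
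\end{align*}
Since $h\ge0$ on every pyramid, we may let $m\to\infty$.
\end{proof}

We now obtain the determinant inequality \cite[Lem.~2.2]{HHH}.

\begin{lemma}\label{lem:det}
Any linearly independent points $\vu_1,\dots,\vu_n$ of a body $K\in\Kcn$
satisfy
\[
 \vol(K)\ge\frac{n+1}{n!}\,\bigl|\det(\vu_1,\dots,\vu_n)\bigr|,
\]
with equality exactly for $K=\conv\{\vu_1,\dots,\vu_n,-(\vu_1+\dots+\vu_n)\}$.
\end{lemma}

\begin{proof}
After a linear transformation, $\vu_i=\ve_i$ for all $i$. Let
\[
 K^+=\{\vx\in K:h(\vx)>0\},\qquad
 M=\bigcup_{\vv\in K}\bigl(S(\vv)\times S(\vv)\bigr)\subseteq K\times K.
\]
As $K$ is compact, so is $M$. Moving a point $\vx\in\inte K^+$ slightly away
from the centroid of $F$, we get a point $\vv\in K^+$ with
$\vx\in\inte S(\vv)$. The open sets $\inte S(\vv)$, $\vv\in K^+$, therefore
cover $\inte K^+$, and countably many of them suffice. Lemma~\ref{lem:union},
applied to these pyramids, gives the second inequality in
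\begin{equation}\label{eq:chain}
 \vol(K)^2\ge\vol_{2n}(M)\ge\frac{n+1}{n!}\int_{K^+}h(\vx)\dd\vx
 \ge\frac{n+1}{n!}\int_Kh(\vx)\dd\vx.
\end{equation}
Since $K$ is centered and $h(\vnull)=1$, the last integral equals $\vol(K)$.
Thus $\vol(K)\ge(n+1)/n!$.

If equality holds, then by \eqref{eq:chain} the compact set $M$ has full
measure in the convex body $K\times K$, and so $M=K\times K$. Let $\vv$
maximize $h$ on $K$; note that $h(\vv)\ge1$. For any $\vx\in K$ there is then
a $\vw\in K$ with $\vv,\vx\in S(\vw)$. Writing $\vv=t\vw+(1-t)\vy$ with
$\vy\in F$ and $t\in[0,1]$, we find $h(\vv)=t\,h(\vw)\le t\,h(\vv)$. Hence
$t=1$, $\vw=\vv$ and $\vx\in S(\vv)$. So $K$ is the simplex $S(\vv)$, and its
vertices sum to $\vnull$ because it is centered, i.e.,
$\vv=-(\ve_1+\dots+\ve_n)$. Conversely, this simplex has volume
$h(\vv)/n!=(n+1)/n!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
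Take $\vz_1,\dots,\vz_n$ as in \eqref{eq:zi}. Then
$|\det(\vz_1,\dots,\vz_n)|\ge\det\Lambda$, with equality exactly when they form
a basis of $\Lambda$. Lemma~\ref{lem:det} with $\vu_i=\vz_i/\lambda_i$ now
yields the inequality, and shows that in the case of equality $K$ has the form
\eqref{eq:extremal} with $\mu_i=1/\lambda_i$.

Conversely, let $K$ be as in \eqref{eq:extremal}, numbered so that
$\mu_1\ge\dots\ge\mu_n$. Then $\vz_1,\dots,\vz_i\in\mu_i^{-1}K$, whence
$\lambda_i\le1/\mu_i$ and
\[
 \frac{\vol(K)}{\det\Lambda}=\frac{n+1}{n!}\prod_{i=1}^n\mu_i
 \le\frac{n+1}{n!}\prod_{i=1}^n\frac1{\lambda_i}.
\]
The reverse inequality has just been proved, so $K$ attains equality.
\end{proof}

\section{The surface area bound for $K\in\Kon$}\label{s:sur}

As in \cite{HHH}, Theorem~\ref{thm:sur} is reduced to an inequality for
integral matrices \cite[Lem.~3.2]{HHH}, and what we simplify is the proof of
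that inequality. For $\va\in\R^n$ and $\veps\in\{-1,1\}^n$ let
$\va_{\veps}=(\varepsilon_1a_1,\dots,\varepsilon_na_n)^\intercal$. All sums
over $\veps$ run through the $2^n$ sign vectors.

\begin{lemma}\label{lem:matrix}
If $B\in\Z^{n\times n}$ is non-singular and $\va\in\R^n$ has positive entries,
then
\[
 \sum_{\veps}\|B\va_{\veps}\|\ge2^n\|\va\|,
\]
with equality exactly when $B$ is a signed permutation matrix.
\end{lemma}

\begin{proof}
Some term in the Leibniz expansion of $\det B$ is non-zero. Permuting the rows
of $B$ and changing their signs does not affect the norms, so we may assume
that $b_{ii}\ge1$ for all $i$. The Cauchy-Schwarz inequality, and the
cancellation of the off-diagonal terms in the sum over $\veps$, give
\[
 \|\va\|\sum_{\veps}\|B\va_{\veps}\|
 \ge\sum_{\veps}\ip{B\va_{\veps}}{\va_{\veps}}
 =2^n\sum_{i=1}^nb_{ii}\,a_i^2\ge2^n\|\va\|^2.
\]
In the case of equality all $b_{ii}=1$, and every $\va_{\veps}$ is an
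eigenvector of $B$ with a positive eigenvalue. These vectors span $\R^n$, so
$B$ is diagonalizable with positive eigenvalues. Their arithmetic mean is $1$
and their product is a positive integer. By the arithmetic-geometric mean
inequality they all equal $1$, and $B$ is the identity. The converse is clear.
\end{proof}

We shall use that, for $n\ge2$, the surface area is strictly increasing on
$\Kn$ with respect to inclusion, a standard consequence of Cauchy's projection
formula (see \cite{Gr}).

\begin{proof}[Proof of Theorem~\ref{thm:sur}]
Let $Z$ have the points \eqref{eq:zi} as its columns, and set
\[
 \va=(\lambda_1,\dots,\lambda_n)^\intercal,\qquad
 A=Z\diag(\lambda_1^{-1},\dots,\lambda_n^{-1}),\qquad
 B=|\det Z|\,Z^{-\intercal}.
\]
The matrix $B$ is integral, and $K$ contains the cross-polytope
$Q=\conv\{\pm A\ve_i:1\le i\le n\}$. The facet
$\conv\{\varepsilon_iA\ve_i:1\le i\le n\}$ of $Q$ has $(n-1)$-dimensional
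volume $|\det A|\,\|A^{-\intercal}\veps\|/(n-1)!$, and
$A^{-\intercal}\veps=Z^{-\intercal}\va_{\veps}$. So Lemma~\ref{lem:matrix}
yields
\[
 \sur(K)\ge\sur(Q)=\frac{\sum_{\veps}\|B\va_{\veps}\|}{(n-1)!\,\lambda_1\cdots\lambda_n}
 \ge\frac{2^n}{(n-1)!}\,\frac{\|\va\|}{\lambda_1\cdots\lambda_n},
\]
and the last quotient is
$\sigma_{n-1}(\lambda_1^{-2},\dots,\lambda_n^{-2})^{1/2}$.

Equality means that $K=Q$ and that $B$ is a signed permutation matrix. In this
case $|\det Z|^{n-1}=|\det B|=1$, so $Z=B^{-\intercal}=B$, and $K$ is of the
stated form. Conversely, for such a body we may take $Z$ to be a permutation
matrix, and then both inequalities are equalities.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} I. Aliev, M. Henk, Minkowski's successive minima in convex and
discrete geometry, {\it Commun. Math.} {\bf 31} (2) (2023), 35--59.

\bibitem{BK} J. van den Berg, H. Kesten, Inequalities with applications to
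percolation and reliability, {\it J. Appl. Probab.} {\bf 22} (1985), 556--569.

\bibitem{Gr} P. M. Gruber, {\it Convex and Discrete Geometry}. Springer,
Berlin Heidelberg, 2007.

\bibitem{Gru} B. Gr\"unbaum, Partitions of mass-distributions and of convex
bodies by hyperplanes, {\it Pacific J. Math.} {\bf 10} (1960), 1257--1261.

\bibitem{HHX} M. Han, M. Henk, F. Xue, Packing minima of convex bodies,
{\it arXiv:2601.13937} (2026).

\bibitem{HHH} M. Henk, M. Henze, M. A. Hern\'andez Cifre, On extensions of
Minkowski's theorem on successive minima, {\it arXiv:1405.4993} (2014).
Published as: Variations of Minkowski's theorem on successive minima,
{\it Forum Math.} {\bf 28} (2016), 311--325. Statement numbers refer to the
arXiv version.

\bibitem{LX} Y. Lian, F. Xue, A note on consequences of Mahler's inequalities,
{\it arXiv:2610.34396} (2026).

\bibitem{Min} H. Minkowski, {\it Geometrie der Zahlen}. Teubner,
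Leipzig-Berlin, 1896.

\bibitem{Sch} R. Schneider, {\it Convex Bodies: The Brunn-Minkowski Theory},
2nd expanded edition. Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
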